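\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\wh}{\widehat}
\newcommand{\sect}[1]{\section*{\normalsize\underline{#1}}}

\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmC}{Theorem 3}
\newtheorem*{cor}{Corollary}

\title{\bf Bloch's extension over a ring of definition and Abel--Jacobi
equivalence in every codimension}
\author{Claude}
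\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} {\small Let $W$ be an algebraically trivial cycle on a
smooth complex projective variety. By a theorem of M\"uller-Stach, Bloch's
$\G_m$-extension $\E_W$ is pulled back from the Poincar\'e biextension. We
extend this theorem to infinitesimal families over a finitely generated ring of
definition, and show that in this form the pullback loses nothing but torsion:
the Abel--Jacobi invariant of $W$ is torsion if and only if a multiple of $\E_W$
splits, if and only if the formal completion of $\E_W$ splits. This holds in
every codimension, without the generalized Hodge conjecture or the standard
conjectures. The proof combines topological cyclic homology with Bost's
algebraicity theorem.}

\sect{\S\ 0. Introduction}

Let $X$ be a smooth complex projective variety of dimension $d$, let $p,q\ge1$
with $p+q=d+1$, and write $\psi$ for the Abel--Jacobi map. A cycle
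$W\in CH^q_{\rm hom}(X)$ determines two extensions by $\C^*$. One is the
Poincar\'e extension $\P_W$ of the intermediate Jacobian $\cJ^p(X)$, whose class
is $\psi(W)$. The other is the extension $\E_W$ of $CH^p_{\rm hom}(X)$
constructed in [Bloch 89]. The main theorem of [M\"uller-Stach 95] says that
$\E_W=\psi^*\P_W$. The comparison of the full biextensions, and a description by
the determinant of cohomology, are in [Gorchinskiy 09]. For families see also
[Nakayama 25].

How much of $\P_W$ survives the pullback? For abstract groups nothing does,
because $\C^*$ is divisible. If splittings are required to be algebraic along
families of cycles over smooth complex varieties, one sees the restriction of
$\P_W$ to $\cJ^p_{\rm alg}(X)$. For algebraically trivial $W$, Griffiths'
conjecture on incidence equivalence predicts that this restriction determines
$\psi(W)$ up to torsion. This is known for $q=1,d$ and for $q=2$ [Murre 85]. In
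the other codimensions, Theorem 3 of [M\"uller-Stach 95] needs a duality
hypothesis, which follows from the generalized Hodge conjecture or from the
Lefschetz standard conjecture; see [Peters 26] for the present state. The
obstacle is that one cannot construct enough cycles of codimension $p$.

We show that the obstacle disappears when ``splitting'' is understood
scheme-theoretically. Write $W=\Gamma_*(a)$, where $a$ is a divisor of degree
zero on a curve $C$ with Jacobian $J$ and $\Gamma$ is a correspondence. Let
$R\subset\C$ be a finitely generated ring over which these data are defined. A
{\it test algebra} is an $R$-algebra
\[
A=A_0[x_1,\dots,x_r]/(x_1,\dots,x_r)^n\qquad(r\ge0,\ n\ge1),
\]
where $A_0$ is a finitely generated $R$-algebra and a domain of characteristic
zero. Following Grothendieck, we take as cycles of codimension $p$ on $X_A$ the
elements of the $p$-th step $F^p(A)$ of the $\gamma$-filtration on $K_0(X_A)$.
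Bloch's construction then gives a functor $\E_W$ on test algebras, lying over
the subfunctor $F^p_{\rm hom}$ of homologically trivial classes. Its {\it formal
completion} is $\wh\E_W(A)=\ker(\E_W(A)\to\E_W(A_0))$. A {\it splitting} of
either is an additive section which is natural in $A$.

\begin{thmA}
There is a natural homomorphism $\alpha:F^p_{\rm hom}/F^{p+1}\to J$, given on
homologically trivial complex cycles by $\Gamma^*\circ\psi$, such that $\E_W$ is
the pullback under $\alpha$ of the Poincar\'e extension $\P_a$ of $J$.
\end{thmA}

This is not difficult. The main result is that the pullback is now faithful up
to torsion.

\begin{thmB}
Let $W$ be an algebraically trivial cycle of any codimension on $X$. The
following are equivalent.
\begin{itemize}
\item[\rm(a)] $\psi(W)$ is torsion.
\item[\rm(b)] For some $N\ge1$, $\E_{N\cdot W}$ splits over some ring of
definition.
\item[\rm(c)] $\wh\E_W$ splits over some ring of definition.
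\end{itemize}
\end{thmB}

\begin{cor}
Two algebraically trivial cycles $W,W'$ of codimension $q$ have the same
Abel--Jacobi invariant modulo torsion if and only if $\wh\E_W\cong\wh\E_{W'}$
as extensions over some common ring of definition.
\end{cor}

The idea is that the missing cycles exist formally at almost every prime. Let
$*:H^{2q-1}(X)\to H^{2p-1}(X)$ be the star operator of Lefschetz theory, which
is not known to be algebraic.

\begin{thmC}
After specialization to a number field there is, for almost every prime $\ell$,
a natural homomorphism $\wh J\to\wh F^p\otimes\Z_\ell$ whose differential is a
nonzero multiple of $*\,\Gamma_*$.
\end{thmC}

The precise statement is in \S\ 5. A splitting of $\wh\E_W$ turns these maps
into homomorphisms of formal groups $\wh J\to\wh\P_a$, one for each $\ell$. Their
differentials are all multiples of one linear map defined over the number field,
and a theorem of Bost shows that this map comes from a homomorphism of algebraic
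groups.

Two limits should be stated. Theorem 2 does not prove Griffiths' conjecture in
its original form, since (b) and (c) are a priori stronger than incidence
equivalence to zero up to torsion. Also, it says nothing about cycles which are
nonzero in the rational Griffiths group.

For curves, (c)$\Rightarrow$(a) is a form of the theorem of [Chudnovsky 85] on
differentials of the third kind. Formal completions of Chow groups go back to
Bloch and to [Stienstra 83]. The principle that formal cycle classes in mixed
characteristic are governed by crystalline cohomology is due to [BEK 14] and
[AMMN 22], and the use of $*$ as a substitute for an algebraic correspondence to
[Andr\'e 96]. That Abel--Jacobi equivalence of algebraically trivial cycles is
invariant under automorphisms of $\C$ was known by other means [ACV 19].

\medskip\noindent The sections are:\\[4pt]
\S\ 1. The Poincar\'e extension.\\
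\S\ 2. Facts about infinitesimal $K$-theory.\\
\S\ 3. Bloch's construction over a ring of definition.\\
\S\ 4. The pullback theorem.\\
\S\ 5. Formal cycles.\\
\S\ 6. Abel--Jacobi equivalence versus splitting.

\sect{\S\ 1. The Poincar\'e extension}

We fix a presentation $W=\Gamma_*(a)$ in $CH^q(X)$. Here $C$ is a smooth
projective curve, possibly disconnected, $\Gamma=\sum n_i\Gamma_i$ is a cycle of
codimension $q$ on $C\times X$ with every $\Gamma_i$ flat over $C$, and
$a=\sum m_jc_j$ has degree zero on each component of $C$. For $N\cdot W$ we use
the divisor $Na$. Put $J=\Pic^0(C)$ and identify $H_1(J,\Q)$ with $H^1(C,\Q)$.
The correspondence induces mutually dual homomorphisms $\Gamma_*:J\to\cJ^q(X)$
and $\Gamma^*:\cJ^p(X)\to J$, and $\psi(W)=\Gamma_*(a)$.

Let $L$ be an ample class on $X$. Define
$*:H^{2q-1}(X,\Q)\to H^{2p-1}(X,\Q)$ to be $\pm L^{p-q}$ on each summand of the
Lefschetz decomposition, a negative power meaning the inverse isomorphism. By
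the Hodge--Riemann relations the signs can be chosen so that $\int_Xx\cup*y$ is
a polarization. Put
\[
u=\Gamma^*\circ *\circ\Gamma_*:H^1(C,\Q)\to H^1(C,\Q).
\]
This is a morphism of Hodge structures. We multiply $*$ by a positive integer so
that $u$ becomes an endomorphism of $J$.

\begin{lemma}
The endomorphism $u$ is fixed by the Rosati involution $\dagger$, and $\psi(W)$
is torsion if and only if $u(a)$ is torsion.
\end{lemma}

\begin{proof}
The form $\int_Cx\cup uy=\pm\int_X\Gamma_*x\cup*\Gamma_*y$ is alternating, so
$u^\dagger=u$. A polarization is nondegenerate on every Hodge substructure, in
particular on the image of $\Gamma_*$. Hence $u$ and $\Gamma_*$ have the same
kernel on $H^1(C,\Q)$, and their kernels on $J$ have the same identity
component.
\end{proof}

Let $e\in{\rm End}(J)$ be a positive multiple of the orthogonal projector of
$H^1(C,\Q)$ onto $\ker\Gamma_*$. Then $e^\dagger=e$ and $\Gamma_*e=0$, so
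$e\Gamma^*=0$.

A {\it ring of definition} is a finitely generated subring $R\subset\C$,
together with models of these data over $R$. We require that $X$ and the
components of $C$ are smooth and projective with geometrically connected fibres,
that $L$ is relatively ample, that each component of $C$ has a section and the
$c_j$ are sections, that the $\Gamma_i$ are flat over $C$, and that $u,e$ are
endomorphisms of $J=\Pic^0_{C/R}$. We keep the same letters for the models and
enlarge $R$ freely. A splitting over $R$ gives one over any larger ring of
definition.

Hodge and de Rham cohomology over $R\otimes\Q$ are locally free and commute with
base change, and $*$ is defined on them by hard Lefschetz. Therefore the
identities $u=\Gamma^**\Gamma_*$ and $e\Gamma^*=0$ hold on every fibre of
characteristic zero.

For a line bundle $M$ on $C_A$ put $M(a)=\bigotimes_j(c_j^*M)^{\otimes m_j}$.
Consider pairs $(M,t)$, where $M$ has degree zero on each component of each
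fibre and $t$ trivializes $M(a)$. The sheaf of their isomorphism classes is a
smooth commutative group scheme over $R$, the Poincar\'e extension
\[
1\to\G_m\to\P_a\xrightarrow{\ \pi\ }J\to0 .
\]
The map $a\mapsto\P_a$ is the Barsotti--Weil isomorphism
$J(R)\cong{\rm Ext}^1(J,\G_m)$. In particular $f^*\P_a\cong\P_{f^\dagger(a)}$
for $f\in{\rm End}(J)$. Over $\C$ the pullback of $\P_a$ under
$\Gamma^*:\cJ^p(X)\to J$ is $\P_W$.

\sect{\S\ 2. Facts about infinitesimal $K$-theory}

Let $A=A_0[x_1,\dots,x_r]/(x_1,\dots,x_r)^n$ with $A_0$ a domain, and let $\m$
be its nilradical. For a functor $G$ with values in abelian groups we write
$\wh G(A)=\ker(G(A)\to G(A_0))$. This is functorial for all algebra
homomorphisms. In particular $\wh K(Y_A)=\ker(K_0(Y_A)\to K_0(Y_{A_0}))$. Below,
$Y$ is smooth and projective over $A_0$. The letter $O$ denotes a ring
$O_K[1/S]$, where $K$ is a number field and $S$ is an even positive integer
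divisible by its discriminant.

\medskip\noindent
(1) The $\gamma$-filtration $F^i$ of $K_0(Y_A)$ is functorial. The second Adams
operation $\Psi$ preserves it and acts on $F^i/F^{i+1}$ by $2^i$. Over a field,
$F^i$ consists of classes supported in codimension $\ge i$, and
$(F^i/F^{i+1})\otimes\Q=CH^i(Y)\otimes\Q$ (SGA 6).

\medskip\noindent
(2) Let $A_0=k$ be a field of characteristic zero. Hochschild homology over $k$
is $\HH_j(Y)=\bigoplus_iH^i(Y,\Omega^{i+j})$. The K\"unneth component
$\HH_{-1}(Y)\otimes\HH_1(A)$ of the Dennis trace $K_0(Y_A)\to\HH_0(Y_A)$ is a
map
\[
\theta=(\theta_i):\wh K(Y_A)\to\bigoplus_iH^i(Y,\Omega^{i-1})\otimes\Omega^1_{A/k}.
\]
Here $\theta_i$ is a component of ${\rm ch}_i$ in the Hodge cohomology of $Y_A$.
By the splitting principle, $\theta_i\Psi=2^i\theta_i$ and $\theta_i$ vanishes
on $F^{i+1}$. For a curve, $\theta_1=d\log\det$, where $\log$ identifies
$\wh\Pic(Y_A)$ with $H^1(Y,\cO)\otimes\m$. For $A=k[\epsilon]$ we drop the
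factor $\Omega^1_{A/k}=k\,d\epsilon$. Over $O$ we define $\theta$ by passing
to $K$.

\medskip\noindent
(3) The identification of Hochschild homology with Hodge cohomology respects
products and pullbacks. Direct image along a projection $Y\times Y'\to Y'$
becomes $x\mapsto\int_Yx\cdot{\rm td}(Y)$ ([Macr\`i-Stellari 09], Theorem 1.2;
[Ramadoss 10]).

\medskip\noindent
(4) Let $A_0=O$. By [Goodwillie 86] and Zariski descent,
$\wh K(Y_{O[\epsilon]})\otimes\Q$ is the relative cyclic homology group
${\rm HC}_{-1}(Y_{K[\epsilon]},\epsilon)$, and the Dennis trace is Connes'
operator $B$. The reduced Hochschild homology of $K[\epsilon]$ has two
generators in each odd weight $w$. They lie in degrees $w-1$ and $w$, and $B$
maps the first to a nonzero multiple of the second. Hence
\[
\wh K(Y_{O[\epsilon]})\otimes\Q=\bigoplus_{w=1,3,5,\dots}\HH_{-w}(Y_K).
\]
This is a finite sum. The substitution $[c]:\epsilon\mapsto c\epsilon$
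$(c\in O)$ acts on the $w$-th summand by $c^w$, and $\theta$ is the projection
onto the summand $w=1$.

\medskip\noindent
(5) The cyclotomic trace $K(Y_A,\m)\to\TC(Y_A,\m)$ is an equivalence ([DGM 13]
and Zariski descent). Topological cyclic homology has products and is functorial
for exact functors of perfect complexes. The trace $\TC\to\HH$, through which
the Dennis trace factors, is multiplicative and natural for linear functors.

\medskip\noindent
(6) Let $Y$ be smooth and projective over $O$ and let $\ell\nmid S$ be a prime.
Then $R\Gamma_{\dR}=R\Gamma_{\dR}(Y_K)\otimes_\Q\Q_\ell$ carries the crystalline
Frobenius $\varphi$. By [AMMN 22], Theorem F and Corollary H, and Zariski
descent,
\[
\TC(Y;\Z_\ell)[1/\ell]\simeq\bigoplus_{i\ge0}
{\rm fib}\big(\varphi-\ell^i:\Fil^iR\Gamma_{\dR}\to R\Gamma_{\dR}\big)[2i].
\]
By the construction in \S\ 6 of that paper, the projection of the $i$-th fibre
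to $\Fil^i$ is the $i$-th graded piece of the trace to negative cyclic homology.
We use the following consequence. If
$\zeta\in\Fil^pH^{2p}_{\dR}(Y_K)\otimes\Q_\ell$ satisfies
$\varphi\zeta=\ell^p\zeta$, then there is $z\in\TC_0(Y;\Z_\ell)$ such that the
$(p,p)$-component of its trace in $\HH_0(Y_K)\otimes\Q_\ell$ is the image of
$m\zeta$, for some $0\neq m\in\Z_\ell$.

\begin{lemma}
Let $A_0=O$. The groups $K_i(Y_A,\m)$ are finitely generated $\Z[1/S]$-modules.
Hence $\TC_0(Y_A,\m;\Z_\ell)=\wh K(Y_A)\otimes\Z_\ell$ for $\ell\nmid S$.
\end{lemma}

\begin{proof}
This is the usual weight argument; compare [Brun 01]. Since $A$ is the algebra
of a pointed monoid,
\[
\THH(Y_A,\m)=\bigoplus_{w\ge1}T(w),\qquad T(w)=\THH(Y)\otimes B(w),
\]
where $B(w)$ is the weight $w$ part of the cyclic bar construction. It is a
finite pointed $S^1$-complex with finite stabilizers away from the base point,
and it has no other simplices of dimension less than $w/n-1$. As $Y$ is proper,
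$\THH(Y)$ is bounded below and its homotopy groups are finitely generated over
$O$. So the connectivity of $T(w)$ tends to infinity, and the sum is also a
product.

The cyclotomic Frobenius maps strictly raise the weight. Moreover $T(w)^{tS^1}$
is profinitely complete, being built from finitely many Tate constructions of
$\THH(Y)$ for finite cyclic groups. By the formula
$\TC={\rm fib}({\rm can}-\varphi)$ of [Nikolaus-Scholze 18], Corollary 1.5, the
spectrum $\TC(Y_A,\m)$ therefore has a complete filtration with graded pieces
$\Sigma T(w)_{hS^1}$. Their homotopy groups are finitely generated over
$\Z[1/S]$, and only finitely many $w$ contribute in each degree. Now apply (5).
\end{proof}

\begin{lemma}
Let $R\to O$ be a homomorphism such that $C_O$ is a union of two affine open
sets. For $A_0=O$ the determinant is an isomorphism $\wh K(C_A)\cong\wh J(A)$.
\end{lemma}

\begin{proof}
For a split nilpotent ideal $I$ in a commutative ring, the relative $K$-groups
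vanish in degrees $\le0$, and the relative $K_1$ is $1+I$. The Mayer--Vietoris
sequence gives $\wh K(C_A)=H^1(C_O,1+\cO\otimes\m)=\wh J(A)$.
\end{proof}

\sect{\S\ 3. Bloch's construction over a ring of definition}

Let $A$ be a test algebra. Everything in this section also makes sense for
$A_0=\C$. Let $F^p_{\rm hom}(A)\subset F^pK_0(X_A)$ consist of the classes whose
${\rm ch}_p$ vanishes in the de Rham cohomology of $X$ over the fraction field
of $A_0$. It then vanishes over $A_0\otimes\Q$, so $F^p_{\rm hom}$ is a functor.
Its formal completion is $\wh F^p(A)=F^pK_0(X_A)\cap\wh K(X_A)$.

Consider the perfect complexes
\[
\mathcal G=\bigoplus_i\cO_{\Gamma_i}^{\oplus n_i}\ \text{ on }C\times X,\qquad
\mathcal W=\bigoplus_j(\mathcal G|_{c_j\times X})^{\oplus m_j}\ \text{ on }X,
\]
where a negative multiplicity means a shift by one. The cycle of $\mathcal W$
is $W$. The graded determinant
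\[
\delta(\mathcal F)=\det R\Gamma(X_A,\mathcal W\otimes^L\mathcal F)
\]
defines a map from the connective $K$-theory spectrum of $X_A$ to the Picard
groupoid of graded invertible $A$-modules. We define $\E_W(A)$ to be the part of
$\pi_0({\rm fib}\,\delta)$ lying over $F^p_{\rm hom}(A)$. Thus an element is
represented by a perfect complex $\mathcal F$ together with a trivialization of
$\delta(\mathcal F)$. This is the determinant form of Bloch's construction; see
[Gorchinskiy 09] for the case of a field.

Let $\Phi(\mathcal F)=R{\rm pr}_{C*}(\mathcal G\otimes^L{\rm pr}_X^*\mathcal F)$,
a perfect complex on $C_A$. Base change gives
\begin{equation}\tag{$\star$}
\delta(\mathcal F)=(\det\Phi\mathcal F)(a),
\end{equation}
compatibly with isomorphisms and exact sequences.

\begin{lemma}
The map $K_1(X_A)\to A^*$ induced by $\delta$ is trivial. Hence there is a
natural exact sequence
\[
1\to A^*\to\E_W(A)\to F^p_{\rm hom}(A)\to\Pic(A).
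\]
\end{lemma}

\begin{proof}
By $(\star)$ the map is obtained by evaluating a unit of $C_A$ on $a$. On each
component of $C$ such a unit comes from $A^*$, and $a$ has degree zero there.
\end{proof}

Since $A\to A_0$ has a section and $\Pic(A)=\Pic(A_0)$, the formal completion is
an extension
\[
1\to1+\m\to\wh\E_W(A)\to\wh F^p(A)\to0 .
\]
A priori these objects depend on the presentation of $W$. Theorem 2 holds for
every presentation. Its corollary shows that $\wh\E_W$ is independent of the
presentation once $R$ is enlarged.

\sect{\S\ 4. The pullback theorem}

Let $\xi\in F^p_{\rm hom}(A)$. By Riemann--Roch, $\Phi\xi$ has rank zero, and
its first Chern class on the generic fibre is $\Gamma^*{\rm ch}_p(\xi)=0$. So we
may define
\[
\alpha(\xi)=\det\Phi\xi\in J(A).
\]
An embedding $A_0\subset\C$ embeds $A$ into
$\C[x_1,\dots,x_r]/(x_1,\dots,x_r)^n$. As $J$ is separated, $\alpha$ is
determined by its values on the latter algebras, for the various complex fibres
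of $X$ over $R$. There $\xi$ is the sum of a class in $F^p_{\rm hom}(\C)$ and a
class in $\wh F^p$. The next lemma treats the two summands.

\begin{lemma}
{\rm(a)} Let $\xi\in F^p_{\rm hom}(\C)$, and let $Z$ be a cycle of codimension
$p$ representing $\xi$ modulo classes supported in higher codimension. Then
$\alpha(\xi)=\Gamma^*Z$.

{\rm(b)} Let $A_0$ be a field of characteristic zero and $\xi\in\wh F^p(A)$.
Then $d\log\alpha(\xi)=\Gamma^*\theta_p(\xi)$, and this determines
$\alpha(\xi)$.
\end{lemma}

\begin{proof}
(a) The map from Chow groups to $K_0$, graded by codimension of support,
respects pullbacks, products and direct images ([Fulton 98], Example 15.1.5).

(b) By (2) and (3),
\[
d\log\alpha(\xi)=\theta(\Phi\xi)
=\int_X{\rm ch}(\mathcal G)\,{\rm td}(X)\,\theta(\xi).
\]
The class ${\rm ch}(\mathcal G)\,{\rm td}(X)$ begins with $[\Gamma]$ in
codimension $q$, and $\theta_i(\xi)=0$ for $i<p$. All terms other than
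$\Gamma^*\theta_p(\xi)$ lie in groups $H^j(C,\Omega^{j-1})\otimes\Omega^1_A$
with $j\ge2$, which vanish. Finally $d:\m\to\Omega^1_A$ is injective, as one
sees from the derivation $\sum x_i\,\partial/\partial x_i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem 1]
By Lemma 5, $\alpha$ kills $F^{p+1}$, and $\alpha(\xi)=\Gamma^*\psi(Z)$ when the
cycle $Z$ of (a) is homologous to zero. By $(\star)$, the rule
$(\mathcal F,t)\mapsto(\det\Phi\mathcal F,t)$ defines a natural homomorphism
$\E_W\to\P_a$. No signs arise from the grading, because $\Phi\mathcal F$ has
rank zero. We obtain a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
1&\to&A^*&\to&\E_W(A)&\to&F^p_{\rm hom}(A)&\to&\Pic(A)\\
&&\|&&\downarrow&&\downarrow{\scriptstyle\alpha}&&\|\\
1&\to&A^*&\to&\P_a(A)&\to&J(A)&\to&\Pic(A).
\end{array}
\]
Its middle square is therefore cartesian.
\end{proof}

On homologically trivial complex cycles this gives $\psi^*\P_W$, which is
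Bloch's extension by [M\"uller-Stach 95], Theorem 1.

\sect{\S\ 5. Formal cycles}

Let $R\to O=O_K[1/S]$ be a homomorphism. Take $S$ so divisible that $C_O$ is a
union of two affine open sets and $\Lie J_O$ is free. In this section $A$ runs
through the algebras $O[x_1,\dots,x_r]/(x_1,\dots,x_r)^n$, and ``natural''
refers to $O$-algebra homomorphisms. On Hodge cohomology $*\,\Gamma_*$ induces a
$K$-linear map
\[
\rho:\Lie J_K=H^1(C_K,\cO)\to H^p(X_K,\Omega^{p-1}),\qquad\Gamma^*\rho=\Lie(u).
\]

\begin{thmC}
For every prime $\ell\nmid S$ there are $0\neq m\in\Z_\ell$ and a natural
homomorphism
\[
s_\ell:\wh J(A)\to\wh F^p(A)\otimes\Z_\ell
\]
such that $\theta(s_\ell(v))=m\,\rho(v)$ for all
$v\in\wh J(O[\epsilon])=\Lie J_O$.
\end{thmC}

\begin{proof}
Let $\gamma$ be the component of $[\Gamma]$ in
$H^1_{\dR}(C_K)\otimes H^{2q-1}_{\dR}(X_K)$, and put $\zeta=(1\otimes*)\gamma$.
The comparison with crystalline cohomology respects products and Chern classes
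[Berthelot-Ogus 83]. Hence $\varphi\gamma=\ell^q\gamma$ and
$\varphi L=\ell L\varphi$. So $\varphi$ preserves the Lefschetz decomposition,
and $\varphi\circ*=\ell^{p-q}*\circ\,\varphi$. Also $\gamma\in\Fil^q$, and $*$
shifts the Hodge filtration by $p-q$. Therefore
\[
\zeta\in\Fil^pH^{2p}_{\dR}((C\times X)_K),\qquad\varphi\zeta=\ell^p\zeta .
\]
Choose $z\in\TC_0((C\times X)_O;\Z_\ell)$ as in (6). It acts as a
correspondence,
\[
z_*:\TC_0(C_A,\m;\Z_\ell)\to\TC_0(X_A,\m;\Z_\ell),\qquad
y\mapsto{\rm pr}_{X*}(z\cdot{\rm pr}_C^*y).
\]
This map is additive and natural in $A$. By Lemmas 2 and 3 it gives a natural
homomorphism $z_*:\wh J(A)\to\wh K(X_A)\otimes\Z_\ell$.

Let $v\in\Lie J_O$. The corresponding element of $\wh K(C_{O[\epsilon]})$ has
image $v\in H^1(C_K,\cO)$ under $\theta$, and $v\cdot{\rm td}(C)=v$. By (3) and
(5),
\[
\theta(z_*v)=\int_C{\rm tr}(z)\cdot v .
\]
Only the $(p,p)$-component of ${\rm tr}(z)$ contributes to $\theta_p$. Thus
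$\theta_p(z_*v)=m'\rho(v)$, with $0\ne m'\in\Z_\ell$ independent of $v$.

Finally put
\[
\Pi=\prod_{0\le i\le d,\ i\ne p}(\Psi-2^i),\qquad
\kappa=\prod_{0\le i\le d,\ i\ne p}(2^p-2^i)\ne0 .
\]
By (1) the natural additive operator $\Pi$ maps $\wh K(X_A)$ into $\wh F^p(A)$.
By (2) we have $\theta\,\Pi=\kappa\,\theta_p$. So $s_\ell=\Pi z_*$ and
$m=\kappa m'$ have the required property.
\end{proof}

We have no control over the valuation of $m$. The following lemma makes this
harmless.

\begin{lemma}
Let $V$ be the ring of Witt vectors of a finite field of characteristic
$\ell>2$. Let $f:G\to H$ be a homomorphism of commutative formal Lie groups of
finite height over $V$. Suppose that $df=m\lambda$, with $0\ne m\in\Z_\ell$ and
$\lambda:\Lie G\to\Lie H$ defined over $V$. Then $\lambda$ is the differential
of a homomorphism $G\to H$ over $V$.
\end{lemma}

\begin{proof}
We use Fontaine's classification ([Fontaine 77], Ch.~IV, \S\ 1). The
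contravariant functor $G\mapsto(M_G,\omega_G)$ is fully faithful. Here $M_G$ is
the Dieudonn\'e module of the special fibre, which is free of finite rank over
$V$, and the cotangent space $\omega_G$ is embedded in $M_G$ in such a way that
$\omega_G/\ell\cong M_G/\varphi M_G$. As the groups are connected, $\varphi$ is
topologically nilpotent. From $M_H=\omega_H+\varphi M_H$ and Nakayama's lemma we
get $M_H=\sum_{i\ge0}\varphi^i\omega_H$.

By assumption $f^*\omega_H\subset m\,\omega_G$. Since $m$ commutes with
$\varphi$, it follows that $f^*M_H\subset mM_G$. So $f^*/m$ is a morphism of
pairs, and it comes from a homomorphism with differential $\lambda$.
\end{proof}

\sect{\S\ 6. Abel--Jacobi equivalence versus splitting}

We will use the following algebraicity criterion.

\medskip\noindent
{\bf Bost's theorem} ([Bost 01], Theorem 2.3). {\it Let $G$ be an algebraic
group over a number field $K$, and let $\mathfrak h\subset\Lie G$ be a Lie
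subalgebra defined over $K$. Suppose that for almost every prime of $K$, with
residue characteristic $\ell$, the reduction of $\mathfrak h$ is closed under
$\ell$-th powers. Then $\mathfrak h$ is the Lie algebra of an algebraic subgroup
of $G$.}

\medskip
Keep $O$ as in \S\ 5. By Theorem 1, a splitting of $\wh\E_W$ on the
$O$-algebras considered there is the same as a natural homomorphism
\[
\sigma:\wh F^p(A)\to\wh\P_a(A)\quad\text{with}\quad\pi\sigma=\alpha .
\]

\begin{lemma}
Given $\sigma$, the space $U=\theta(\wh F^p(O[\epsilon]))\otimes\Q$ is a
$K$-vector space containing $H^p(X_K,\Omega^{p-1})$, and there is a $K$-linear
map $\sigma_1:U\to\Lie\P_{a,K}$ with $\sigma=\sigma_1\theta$ on
$\wh F^p(O[\epsilon])$. On $H^p(X_K,\Omega^{p-1})$ we have
$\pi\sigma_1=\Gamma^*$.
\end{lemma}

\begin{proof}
The group $\wh F^p(O[\epsilon])$ is stable under the substitutions $[c]$. We
have $\theta[c]=c\,\theta$, and $\sigma[c]=c\,\sigma$ by naturality. In
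particular $U$ is a $K$-vector space. It contains $H^p(X_K,\Omega^{p-1})$
because $\theta\,\Pi=\kappa\,\theta_p$ and $\theta$ is rationally surjective
by (4).

Let $\xi\in\wh F^p(O[\epsilon])$ with $\theta(\xi)=0$, and put
$Q(T)=\prod_{3\le w\le d}(T-2^w)$. By (4) the class $Q([2])\xi$ is torsion. As
$\wh\P_a(O[\epsilon])=\Lie\P_{a,O}$ is torsion free, we get
$Q(2)\sigma(\xi)=0$, hence $\sigma(\xi)=0$. So $\sigma$ factors through
$\theta$. The resulting map commutes with every $c\in O$ and is therefore
$K$-linear. The last assertion is Lemma 5(b).
\end{proof}

\begin{lemma}
If $\wh\E_W$ splits over $O$, then $u(a)$ is torsion in $J(K)$.
\end{lemma}

\begin{proof}
Choose $\sigma$ and put
\[
\lambda=\sigma_1\rho:\Lie J_K\to\Lie\P_{a,K}.
\]
This is a $K$-linear map with $\pi\lambda=\Lie(u)$, and its definition involves
no prime.

Let $\ell\nmid S$. Filtering by the powers of $\m$ shows that
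$\wh\P_a(A)\otimes\Z_\ell=\wh\P_a(A\otimes\Z_\ell)$. So Theorem 3 gives a
natural homomorphism
\[
(\sigma\otimes\Z_\ell)\circ s_\ell:\wh J(A)\to\wh\P_a(A\otimes\Z_\ell).
\]
The infinitesimal neighbourhoods of the origin in $J_O$ and in $J_O\times J_O$
are spectra of algebras $A$ of our type. Evaluating on the tautological points
of the former, we obtain a morphism of formal schemes $f_\ell:\wh J\to\wh\P_a$
over $O\otimes\Z_\ell$. Evaluating on the two projections and their sum over the
latter, we see that $f_\ell$ is a homomorphism. By Theorem 3 and Lemma 7 its
differential is
\[
df_\ell(v)=\sigma_1\theta(s_\ell(v))=m\lambda(v).
\]

The ring $O\otimes\Z_\ell$ is a product of rings of Witt vectors, $\ell$ is odd,
and both formal groups have finite height. For almost all $\ell$ the map
$\lambda$ is $\ell$-integral. By Lemma 6 it is then itself the differential of a
homomorphism of formal groups over $O\otimes\Z_\ell$. So its reductions modulo
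the primes above $\ell$ commute with the $\ell$-th power operation.

Hence the graph of $\lambda$ in $\Lie(J\times\P_a)_K$ satisfies the hypothesis
of Bost's theorem. It is the Lie algebra of a connected algebraic subgroup $H$.
The projection $H\to J_K$ is bijective on Lie algebras, so it is an isogeny.
Therefore there are $n\ge1$ and a homomorphism $h:J_K\to\P_{a,K}$ with
$dh=n\lambda$. Comparing differentials gives $\pi h=nu$. Thus $(nu)^*\P_a$
splits over $K$. Since $u^\dagger=u$, this means $n\,u(a)=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem 2]
(a)$\Rightarrow$(b). By smooth and proper base change the complex fibres of $X$
over $R$ have isomorphic integral cohomology groups. Let $t\ge1$ kill their
torsion. We claim that $te\circ\alpha=0$ on every test algebra. As in \S\ 4 it
suffices to check the two cases of Lemma 5. In the first case $tZ$ is homologous
to zero, and $te\,\alpha(\xi)=e\Gamma^*\psi(tZ)=0$. In the second case
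$d\log e\alpha(\xi)=e\Gamma^*\theta_p(\xi)=0$. This proves the claim.

As $\psi(W)$ is torsion, some multiple $na$ with $n\ge1$ lies in $e(J)$, where
$e$ acts as a positive integer. So $te(na)=Na$ for some $N\ge1$, and
$\P_{Na}\cong(te)^*\P_{na}$. By Theorem 1, $\E_{N\cdot W}$ is the pullback of
$\P_{na}$ under $te\circ\alpha=0$. Hence it splits.

(b)$\Rightarrow$(c). Invert $N$ in $R$. Then the natural map $\P_a\to\P_{Na}$
over $J$ is an isomorphism on formal groups. So a splitting of
$\wh\E_{N\cdot W}$ gives one of $\wh\E_W$.

(c)$\Rightarrow$(a). Suppose that $\psi(W)$ is not torsion. By Lemma 1, neither
is $b=u(a)\in J(R)$. We find a specialization to a number field which preserves
this property. After localizing we may assume $R$ smooth over $\Z$. Choose a
closed point $x$ of ${\rm Spec}\,R$ whose residue field has odd characteristic,
and $n\ge1$ with $nb(x)=0$. Let $V$ be the ring of Witt vectors of that field.
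By Hensel's lemma in \'etale coordinates, the points $R\to V$ which lift $x$ and
take values algebraic over $\Q$ are Zariski dense. At one of them $nb\ne0$. The
kernel of reduction on $J(V)$ is torsion free, so $b$ has infinite order at this
point.

We have thus found a homomorphism from $R$ to a number field $K$ such that
$u(a)$ is not torsion in $J(K)$. For sufficiently divisible $S$ it factors
through a ring $O=O_K[1/S]$ as in \S\ 5. By (c), $\wh\E_W$ splits over $O$. This
contradicts Lemma 8.
\end{proof}

\begin{proof}[\bf Proof of the Corollary]
Present $W-W'$ by the divisor $a-a'$ on the disjoint union of the two curves. By
Theorem 1, $\wh\E_{W-W'}$ is the Baer difference of $\wh\E_W$ and $\wh\E_{W'}$.
Now apply Theorem 2.
\end{proof}

\noindent{\bf Remarks:} (1) The implications (b)$\Rightarrow$(c)$\Rightarrow$(a)
hold a fortiori for splittings defined on any larger category of $R$-algebras.

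(2) The ring of definition cannot be replaced by a field of characteristic zero.
Over such a field $\wh\P_a\to\wh J$ splits by the logarithm, so $\wh\E_W$ splits
for every $W$.

(3) By Theorem 2, Griffiths' conjecture is equivalent to the following
statement: if $W$ is algebraically and incidence equivalent to zero, then
$\wh\E_W$ splits over some ring of definition. This remains open.

\sect{References}

\begingroup\small\parindent0pt\parskip5pt

[ACV 19] J. Achter, S. Casalaina-Martin, C. Vial: Normal functions for
algebraically trivial cycles are algebraic for arithmetic reasons, Forum Math.
Sigma 7 (2019), arXiv:1810.07404

[AMMN 22] B. Antieau, A. Mathew, M. Morrow, T. Nikolaus: On the Beilinson fiber
square, Duke Math. J. 171 (2022), arXiv:2003.12541

[Andr\'e 96] Y. Andr\'e: Pour une th\'eorie inconditionnelle des motifs, Publ.
Math. IH\'ES 83 (1996)

[BEK 14] S. Bloch, H. Esnault, M. Kerz: $p$-adic deformation of algebraic cycle
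classes, Invent. Math. 195 (2014)

[Berthelot-Ogus 83] P. Berthelot, A. Ogus: $F$-isocrystals and de Rham
cohomology I, Invent. Math. 72 (1983)

[Bloch 89] S. Bloch: Cycles and biextensions, Contemp. Math. 83, 19--30 (1989)

[Bost 01] J.-B. Bost: Algebraic leaves of algebraic foliations over number
fields, Publ. Math. IH\'ES 93, 161--221 (2001)

[Brun 01] M. Brun: Filtered topological cyclic homology and relative $K$-theory
of nilpotent ideals, Algebr. Geom. Topol. 1 (2001)

[Chudnovsky 85] D. V. Chudnovsky, G. V. Chudnovsky: Applications of Pad\'e
approximations to the Grothendieck conjecture on linear differential equations,
Lecture Notes in Math. 1135 (1985)

[DGM 13] B. Dundas, T. Goodwillie, R. McCarthy: The local structure of algebraic
$K$-theory, Springer (2013)

[Fontaine 77] J.-M. Fontaine: Groupes $p$-divisibles sur les corps locaux,
Ast\'erisque 47--48 (1977)

[Fulton 98] W. Fulton: Intersection theory, 2nd edition, Springer (1998)

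[Goodwillie 86] T. Goodwillie: Relative algebraic $K$-theory and cyclic
homology, Ann. of Math. 124 (1986)

[Gorchinskiy 09] S. Gorchinskiy: Notes on the biextension of Chow groups, Fields
Inst. Commun. 56 (2009), arXiv:0802.1437

[Macr\`i-Stellari 09] E. Macr\`i, P. Stellari: Infinitesimal derived Torelli
theorem for K3 surfaces, Int. Math. Res. Not. (2009), arXiv:0804.2552

[M\"uller-Stach 95] S. M\"uller-Stach: $\C^*$-extensions of tori, higher Chow
groups and applications to incidence equivalence relations for algebraic cycles,
arXiv:alg-geom/9501004 (1995)

[Murre 85] J. Murre: Abel--Jacobi equivalence versus incidence equivalence for
algebraic cycles of codimension two, Topology 24, 361--367 (1985)

[Nakayama 25] Y. Nakayama: Asymptotics of local height pairing, arXiv:2512.22551
(2025)

[Nikolaus-Scholze 18] T. Nikolaus, P. Scholze: On topological cyclic homology,
Acta Math. 221 (2018)

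[Peters 26] C. Peters: Incidence equivalence, a survey, arXiv:2607.22233 (2026)

[Ramadoss 10] A. Ramadoss: The Mukai pairing and integral transforms in
Hochschild homology, Mosc. Math. J. 10 (2010)

[Stienstra 83] J. Stienstra: On the formal completion of the Chow group
$CH^2(X)$ for a smooth projective surface in characteristic $0$, Indag. Math. 45
(1983)

\endgroup
\end{document}
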